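\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GKdim}{\operatorname{GKdim}}

\begin{document}

\title[Williams' conjecture and Hall's theorem]{Williams' conjecture for graphs of Gelfand-Kirillov dimension three follows from Hall's marriage theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A connected essential graph is said to have Gelfand-Kirillov dimension three when its Leavitt path algebra does. Do, Hazrat and Nam proved that, for such graphs, shift equivalence, strong shift equivalence, graded Morita equivalence and isomorphism of ordered graded Grothendieck groups all coincide. We give a short proof of their theorem. Shift equivalence makes all large powers of the two edge shifts conjugate, and one application of Hall's marriage theorem turns a conjugacy of suitable powers into a conjugacy of the shifts themselves. The argument needs no normal form and no computation in the talented monoid.
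\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Every \emph{shift of finite type} is conjugate to the \emph{edge shift} of a finite directed graph $E$ without sinks or sources. This is the space $X_E$ of bi-infinite paths in $E$, together with the map $\sigma_E$ that moves each path one step to the left. The classification problem for these systems asks how to tell from two graphs whether their edge shifts are conjugate.

Williams \cite{williams} showed that conjugacy amounts to \emph{strong shift equivalence} (SSE) of the adjacency matrices. He also introduced the weaker and more accessible relation of \emph{shift equivalence} (SE), and the assertion that the two relations agree became known as Williams' conjecture. Kim and Roush refuted it, first for reducible and then for irreducible matrices \cite{KR92,KR99}. What remains is to find the classes of graphs on which it is true.

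Cordeiro, Gillaspy, Gon\c{c}alves and Hazrat \cite{CGGH} proved the conjecture for meteor graphs, in which one cycle is joined by paths to a second, and Hazrat and Pacheco \cite{HP} proved it for a class of graphs with three vertices. Do, Hazrat and Nam \cite[Theorem 4.3]{DHN} extended the first result to all graphs of Gelfand-Kirillov dimension three. Their proof recovers the cycles of a graph from the order ideals of its talented monoid, brings both graphs to a normal form, follows a numerical invariant through the splitting moves, and extracts that invariant from a monoid isomorphism by a block matrix computation. Ara, Do and Nam \cite{ADN} have since used normal forms to treat certain graphs of dimension five.

The purpose of this note is to prove the theorem of Do, Hazrat and Nam without any of these four steps. The idea is to take an $n$th root. Shift equivalence makes $\sigma_E^n$ and $\sigma_F^n$ conjugate for all large $n$, so the two shifts may be viewed as $n$th roots of a single homeomorphism $u$. In dimension three there are only finitely many orbits, and if $n$ is a large prime, the two roots agree on the periodic points. Each root groups the infinite orbits of $u$ into classes of size $n$. By Hall's theorem the two groupings have a common set of representatives, and these representatives define the required conjugacy.

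Several ingredients have a history. The passage from shift equivalence to conjugacy of large powers is classical \cite[\S7.5]{LM}. Cancelling a factor $n$ by means of a matching is an idea of K\"onig \cite{konig}. The closest work on the dynamical side is that of Salo and T\"orm\"a \cite{ST}. They classify, by a finite labelled graph, the infinite subshifts in which every point is periodic or isolated, and they too build conjugacies one orbit at a time. Our Lemma \ref{lem-orbits} is essentially a case of their description of these subshifts; we prove it directly and do not use their classification. The contribution of this note is the extraction of roots in Theorem \ref{thm-roots}, which we have not found in the literature, and its use for Williams' conjecture.

The theorem also has an algebraic side. Hazrat \cite{hazd} placed graded Morita equivalence of Leavitt path algebras between SSE and SE, and SE is detected by the ordered graded Grothendieck group \cite{hazd,AP}. So the Graded Classification Conjecture, which predicts that this group determines the graded Morita class, holds for any class of essential graphs on which Williams' conjecture does. Like the authors of \cite{DHN}, we quote these general facts. Two recent preprints go further. Va\v{s} \cite{vas} addresses the pointed form of the conjecture for graphs with disjoint cycles. Bilich and Dor-On \cite{BD} show that graded Morita equivalence coincides with SSE for all essential graphs, so that the conjecture fails in general. Neither preprint is used here.

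Section \ref{sec2} fixes notation and states the published results that we quote. Section \ref{sec3} contains the three steps of the argument (Lemmas \ref{lem-powers} and \ref{lem-orbits}, and Theorem \ref{thm-roots}). In Section \ref{sec4} we deduce the main theorem (Theorem \ref{mainthm}), and observe that shift equivalence of one suitable pair of powers already suffices (Corollary \ref{cor-powers}).

All graphs are finite and nonempty, $K$ is an arbitrary field, and all matrices have nonnegative integer entries.

\section{Preliminaries: Graphs, Algebras and Shifts}\label{sec2}

\subsection{Graphs and matchings}
A graph $E=(E^0,E^1,r,s)$ has vertex set $E^0$, edge set $E^1$, and range and source maps $r,s\colon E^1\to E^0$. It is \emph{essential} if every vertex both emits and receives an edge; connectedness is not required. The entry $A_E(v,w)$ of the \emph{adjacency matrix} counts the edges from $v$ to $w$.

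A \emph{path} is a sequence of edges $e_1\cdots e_k$ with $r(e_i)=s(e_{i+1})$ for $i<k$. It is \emph{closed} if $r(e_k)=s(e_1)$, and it is a \emph{cycle} if moreover the vertices $s(e_i)$ are distinct. Cycles that differ only in their starting point are identified. A \emph{chain of length $d$} is a sequence of $d$ distinct cycles, each joined to the next by a path.

\begin{theorem}[{\sc Hall} \cite{hall}]\label{thm-hall}
Let $J_1,\dots,J_m$ be subsets of a finite set. If, for every $k$, the union of any $k$ of them has at least $k$ elements, then there are distinct elements $j_1\in J_1,\dots,j_m\in J_m$.
\end{theorem}

\subsection{Leavitt path algebras and talented monoids}
The \emph{Leavitt path algebra} $L_K(E)$ is the $K$-algebra generated by pairwise orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, with relations
\[
s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*e'=\delta_{e,e'}\,r(e),
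\]
and $v=\sum_{s(e)=v}ee^*$ whenever $v$ emits an edge (see \cite{AAS}). It is $\mathbb Z$-graded, with $v$, $e$, $e^*$ in degrees $0$, $1$, $-1$. Two graded algebras are \emph{graded Morita equivalent} if their categories of graded modules are equivalent by a functor that commutes with the degree shift.

The isomorphism classes of finitely generated graded projective $L_K(E)$-modules form a monoid $\mathcal V^{\gr}(L_K(E))$, on which $\mathbb Z$ acts by shifting degrees. Its group completion $K_0^{\gr}(L_K(E))$ is a $\mathbb Z[x,x^{-1}]$-module, whose positive cone is the image of the monoid. As usual, an isomorphism of such modules is called \emph{order-preserving} if it maps one positive cone onto the other.

The \emph{talented monoid} $T_E$ of an essential graph \cite{HL} is the commutative monoid with generators $v(i)$, for $v\in E^0$ and $i\in\mathbb Z$, and relations $v(i)=\sum_{s(e)=v}r(e)(i+1)$. The group $\mathbb Z$ acts on it by translating $i$.

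\begin{theorem}[{\cite[Proposition 5.7 and Corollary 5.8]{AHLS}}]\label{thm-monoid}
For an essential graph $E$, the monoid $T_E$ is cancellative and $\mathbb Z$-isomorphic to $\mathcal V^{\gr}(L_K(E))$.
\end{theorem}

Following \cite{DHN}, a \emph{graph of Gelfand-Kirillov dimension three} is a connected essential graph $E$ with $\GKdim L_K(E)=3$. The dimension enters only through the next result.

\begin{theorem}[{\cite[Theorem 5]{AAJZ}}]\label{thm-gk}
The algebra $L_K(E)$ has finite Gelfand-Kirillov dimension if and only if distinct cycles of $E$ have no common vertex. In that case $\GKdim L_K(E)=\max\{2d_1-1,2d_2\}$, where $d_1$ is the greatest length of a chain, and $d_2$ is the greatest length of a chain whose last cycle has an exit.
\end{theorem}

In particular, if $\GKdim L_K(E)\le 3$, then
\begin{equation}\tag{$*$}\label{star}
\text{the cycles of $E$ are disjoint, and no path meets three of them.}
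\end{equation}

\subsection{Symbolic dynamics}
Homeomorphisms $f\colon X\to X$ and $g\colon Y\to Y$ are \emph{conjugate} if $hf=gh$ for some homeomorphism $h\colon X\to Y$. The \emph{$f$-orbit} of a point $x$ is $\{f^k(x)\mid k\in\mathbb Z\}$, and $x$ is \emph{periodic} if this set is finite. For an essential graph $E$, the set
\[
X_E=\{(x_i)_{i\in\mathbb Z}\in (E^1)^{\mathbb Z}\mid r(x_i)=s(x_{i+1})\text{ for all }i\}
\]
is compact and metrizable in the product topology, and $\sigma_E(x)_i=x_{i+1}$ defines a homeomorphism of it.

For square matrices, $\sim_{SSE}$ is the equivalence relation generated by the pairs $(RS,SR)$, with $R$ and $S$ rectangular. We write $A\sim_{SE}B$ if there are matrices $R,S$ and an integer $\ell\ge1$ with
\begin{equation}\label{eq-se}
A^\ell=RS,\qquad B^\ell=SR,\qquad AR=RB,\qquad SA=BS.
\end{equation}

\begin{theorem}[{\sc Williams} {\cite{williams}; see \cite[Theorem 7.2.7]{LM}}]\label{thm-williams}
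For essential graphs $E$ and $F$, the maps $\sigma_E$ and $\sigma_F$ are conjugate if and only if $A_E\sim_{SSE}A_F$.
\end{theorem}

The link with the algebras is the following theorem, which holds for all essential graphs. Its last part rests on Krieger's dimension group \cite{krieger}; see also \cite{AP}.

\begin{theorem}[{\cite[Proposition 15 and Corollary 12]{hazd}}]\label{thm-hazrat}
Let $E$ and $F$ be essential graphs.

\textup{(a)} If $A_E\sim_{SSE}A_F$, then $L_K(E)$ and $L_K(F)$ are graded Morita equivalent.

\textup{(b)} If $L_K(E)$ and $L_K(F)$ are graded Morita equivalent, then $A_E\sim_{SE}A_F$.

\textup{(c)} $A_E\sim_{SE}A_F$ if and only if there is an order-preserving $\mathbb Z[x,x^{-1}]$-module isomorphism $K_0^{\gr}(L_K(E))\to K_0^{\gr}(L_K(F))$.
\end{theorem}

\section{The dynamics of edge shifts with finitely many orbits}\label{sec3}

This section passes from a shift equivalence to a conjugacy of powers (Lemma \ref{lem-powers}), describes the edge shifts that satisfy \eqref{star} (Lemma \ref{lem-orbits}), and shows that for them the power can be removed (Theorem \ref{thm-roots}).

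For an essential graph $E$ and $n\ge1$, let $E^{(n)}$ be the graph on $E^0$ whose edges are the paths of length $n$ in $E$. It is essential, and its adjacency matrix is $A_E^n$. Cutting a bi-infinite path into consecutive blocks of length $n$ is a conjugacy from $\sigma_E^n$ to $\sigma_{E^{(n)}}$.

\begin{lemma}\label{lem-powers}
If $E$ and $F$ are essential graphs with $A_E\sim_{SE}A_F$, then $\sigma_E^n$ and $\sigma_F^n$ are conjugate for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Take $R,S,\ell$ as in \eqref{eq-se} for $A=A_E$ and $B=A_F$, and let $n\ge\ell$. The matrix $R'=A^{n-\ell}R=RB^{n-\ell}$ satisfies $R'S=A^n$ and $SR'=B^n$. Now apply Theorem \ref{thm-williams} to $E^{(n)}$ and $F^{(n)}$.
\end{proof}

\begin{lemma}\label{lem-orbits}
Let $E$ be an essential graph satisfying \eqref{star}. Then $\sigma_E$ has finitely many orbits, and every non-periodic point of $X_E$ is isolated.
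\end{lemma}

\begin{proof}
Call an edge \emph{transient} if it belongs to no cycle. Such an edge lies on no closed path, so it occurs at most once in any path. Since the cycles are disjoint, a path without transient edges runs around a single cycle. Hence the periodic points are the points without transient edges, and there is exactly one for each vertex on a cycle.

Let $x$ be non-periodic, and let $x_a$ and $x_b$ be its first and last transient edges. Before time $a$ it runs around the cycle $C$ through $s(x_a)$, and after time $b$ it runs around the cycle $D$ through $r(x_b)$. So $x$ is determined by $a$ and the path $w=x_a\cdots x_b$.

We claim that no inner vertex $r(x_i)$ of $w$, where $a\le i<b$, lies on a cycle. Suppose that one lies on a cycle $C'$. If $C=C'$ or $C=D$, then $x_a$ lies on a closed path, and if $C'=D$, then $x_b$ does. Thus $w$ meets three distinct cycles, contrary to \eqref{star}.

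By the claim, all edges of $w$ are transient, and hence distinct. So there are finitely many possibilities for $w$, and finitely many orbits. Finally, let $y\in X_E$ agree with $x$ at the times $a,\dots,b$. The vertices $s(y_a)$ and $r(y_b)$ lie on cycles, so the claim, applied to $y$, shows that $y$ has no transient edge before time $a$ or after time $b$. Therefore $y=x$, and $x$ is isolated.
\end{proof}

The next theorem is the heart of the proof. It assumes nothing about the dynamics of the second map.

\begin{theorem}\label{thm-roots}
Let $f\colon X\to X$ and $g\colon Y\to Y$ be homeomorphisms of compact metrizable spaces. Suppose that $f$ has finitely many orbits and that its non-periodic points are isolated. Let $p$ be the number of periodic points of $f$, and let $n\ge1$ be coprime to $p!$. If $f^n$ and $g^n$ are conjugate, then so are $f$ and $g$.
\end{theorem}

\begin{proof}
Transporting $g$ by the given conjugacy, we may assume that $Y=X$ and $f^n=g^n=:u$. Then $f$, $g$ and $u$ have the same set $P$ of periodic points. Since $n$ is coprime to $p!$, a permutation of $P$ is determined by its $n$th power. Hence $f=g$ on $P$.

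Each infinite $f$-orbit is a union of exactly $n$ orbits of $u$, and so is each infinite $g$-orbit. It follows that $f$ and $g$ have the same number $m$ of infinite orbits. It also follows that any $k$ infinite $f$-orbits, which contain $kn$ orbits of $u$, meet at least $k$ infinite $g$-orbits. By Theorem \ref{thm-hall}, we can pair the infinite $f$-orbits with the infinite $g$-orbits so that paired orbits intersect. Choose a point in each of these intersections. The resulting points $z_1,\dots,z_m$ represent the infinite orbits of $f$ and also those of $g$. So the formulas
\[
h(z)=z\quad(z\in P),\qquad h(f^k(z_i))=g^k(z_i)\quad(k\in\mathbb Z,\ 1\le i\le m)
\]
define a bijection $h\colon X\to X$ with $hf=gh$.

As $X$ is compact, it remains to show that $h$ is continuous, and only the points of $P$ need attention, the others being isolated. The homeomorphisms $h_j=g^jf^{-j}$, for $0\le j<n$, fix $P$ pointwise. If $x=f^k(z_i)$ and $k=j+qn$ with $0\le j<n$, then
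\[
h(x)=g^ju^q(z_i)=g^jf^{-j}(x)=h_j(x).
\]
Thus $h(x)\in\{h_0(x),\dots,h_{n-1}(x)\}$ for every $x\in X$. If $V$ is a neighbourhood of a point $z\in P$, then $\bigcap_{j} h_j^{-1}(V)$ is therefore a neighbourhood of $z$ that $h$ maps into $V$. So $h$ is continuous at $z$.
\end{proof}

\section{Williams' conjecture in Gelfand-Kirillov dimension at most three}\label{sec4}

We now assemble the main theorem and record one consequence of the method. The statement contains \cite[Theorem 4.3]{DHN}, which is the case where $E$ is connected and the dimension is exactly three.

\begin{theorem}\label{mainthm}
Let $K$ be a field, and let $E$ and $F$ be essential graphs with $\GKdim L_K(E)\le3$. The following conditions are equivalent:

$(1)$ $L_K(E)$ and $L_K(F)$ are graded Morita equivalent;

$(2)$ $K_0^{\gr}(L_K(E))$ and $K_0^{\gr}(L_K(F))$ are isomorphic by an order-preserving isomorphism of $\mathbb Z[x,x^{-1}]$-modules;

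$(3)$ $T_E$ and $T_F$ are isomorphic as $\mathbb Z$-monoids;

$(4)$ $A_E\sim_{SE}A_F$;

$(5)$ $A_E\sim_{SSE}A_F$.
\end{theorem}

\begin{proof}
$(5)\Longrightarrow(1)\Longrightarrow(4)\Longleftrightarrow(2)$. This is Theorem \ref{thm-hazrat}.

$(2)\Longleftrightarrow(3)$. By Theorem \ref{thm-monoid}, the talented monoid is the positive cone of $K_0^{\gr}$, and $K_0^{\gr}$ is its group completion. So an isomorphism as in $(2)$ restricts to one as in $(3)$, and one as in $(3)$ extends to one as in $(2)$.

$(4)\Longrightarrow(5)$. The graph $E$ satisfies \eqref{star}, so by Lemma \ref{lem-orbits} the map $\sigma_E$ has finitely many orbits and its non-periodic points are isolated. Let $p$ be the number of its periodic points. By Lemma \ref{lem-powers}, there is a prime $n>p$ for which $\sigma_E^n$ and $\sigma_F^n$ are conjugate. By Theorem \ref{thm-roots}, $\sigma_E$ and $\sigma_F$ are conjugate, and Theorem \ref{thm-williams} gives $A_E\sim_{SSE}A_F$.
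\end{proof}

The same argument works under a weaker hypothesis than $(4)$.

\begin{corollary}\label{cor-powers}
Let $E$ and $F$ be as in Theorem \ref{mainthm}, and let $p$ be the number of vertices of $E$ that lie on cycles. If $A_E^n\sim_{SE}A_F^n$ for some $n\ge1$ coprime to $p!$, then $A_E\sim_{SSE}A_F$.
\end{corollary}

\begin{proof}
By the proof of Lemma \ref{lem-orbits}, $\sigma_E$ has $p$ periodic points. Lemma \ref{lem-powers}, applied to $E^{(n)}$ and $F^{(n)}$, gives a prime $k>p$ for which $\sigma_E^{nk}$ and $\sigma_F^{nk}$ are conjugate. Since $nk$ is coprime to $p!$, Theorems \ref{thm-roots} and \ref{thm-williams} apply as before.
\end{proof}

\begin{example}
Some restriction on $n$ is necessary. The matrices
\[
A=\begin{pmatrix}0&1&2\\1&0&0\\0&0&1\end{pmatrix}
\qquad\text{and}\qquad
B=\begin{pmatrix}1&0&1\\0&1&1\\0&0&1\end{pmatrix}
\]
belong to graphs of Gelfand-Kirillov dimension three and satisfy $A^2=B^2$. Their traces differ, so they are not strongly shift equivalent.
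\end{example}

\end{document}
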